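\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

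\begin{document}
\title[Reconstruction of hidden regimes from ordinary calls]{Stable reconstruction of a hidden regime-switching local volatility model from ordinary call prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regime-switching local volatility model has one volatility function per regime, whereas the market quotes a single surface of call prices. We show that, under explicit generic conditions, this surface is enough. It satisfies a scalar Dupire equation whose minimal order in the strike is twice the number of regimes, and whose characteristic roots give the local volatilities. An arbitrarily small open piece of the surface determines the number of regimes, the generator of the hidden Markov chain, the interest and dividend rates, and all volatilities at the observed strikes. We prove Lipschitz stability. If the volatilities are known outside the observed interval, finitely many maturities suffice.
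\end{abstract}

\maketitle

\section{Introduction and main results}

To calibrate a model for a risky asset is to recover its coefficients from the prices of liquid options. For a local volatility model, Dupire \cite{Dup} observed that the price $\CC(K,T)$ of a European call solves a parabolic equation in the strike $K$ and the maturity $T$, and that this equation can be read as a formula for the volatility. With zero rates,
\begin{equation}\label{dupire}
\tfrac12\sigma(K)^2=\frac{\p_T\CC(K,T)}{K^2\p_K^2\CC(K,T)} .
\end{equation}

In a {\it regime-switching local volatility model}, a Markov chain selects one of $n$ volatility functions. Dupire's equation then becomes a system \cite{ECS,BBCS}, whose unknowns are $n$ prices indexed by the regimes. Bellassoued, Brummelhuis, Cristofol and Soccorsi \cite{BBCS} proved Lipschitz stability for the volatilities when one observes the $n$ calls which pay only if the chain ends in a given state, and when the chain and its initial state are known. Such calls are not traded, however. The market quotes only their sum. In this paper we show that the sum suffices, and that it determines the chain as well.
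\medskip

A {\it model} with $n$ regimes is a list $\theta=(\Sigma,B,R,Q,\bp)$ of the following objects. The matrix $B=(b_{ij})$ generates a Markov chain $(X_t)$ on $\{1,\dots,n\}$ with initial law $\bp=(p_1,\dots,p_n)^t$. As in \cite{BBCS}, $b_{ij}\geq0$ is the rate of the jump from $j$ to $i\ne j$, and the columns of $B$ sum to zero. The real matrices $R=\diag(r_i)$ and $Q=\diag(q_i)$ contain the interest and dividend rates. Finally $\Sigma(S)=\diag(\sigma_i(S))$, where each function $\sigma_i(e^y)$ is smooth, is bounded together with each of its derivatives, and has a positive lower bound. Under the pricing measure,
\[
dS_t=(r_{X_t}-q_{X_t})S_t\,dt+\sigma_{X_t}(S_t)S_t\,dW_t,\qquad S_0=S^*,
\]
where the Brownian motion $W$ is independent of $X$ and the spot $S^*$ is known. The regime-indexed calls and the ordinary call have prices
\[
\CC^i_\theta(K,T)=\mathbb E\Big(e^{-\int_0^Tr_{X_t}dt}(S_T-K)^+1_{\{X_T=i\}}\Big),\qquad \CC_\theta=\sum_{i=1}^n\CC_\theta^i .
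\]
We observe only $\CC_\theta$. Throughout, $0<T_1<T_2$ are arbitrary, and $I$ and $J$ are compact subintervals of $(0,\infty)$ with non-empty interior.
\medskip

We use two basic hypotheses on the true model. The first is that the regimes can be told apart by their volatilities:
\begin{enumerate}
\item[(H1)] $\sigma_1<\dots<\sigma_n$ on an interval $J$ which contains $S^*$.
\end{enumerate}
For the second, put
\[
g_{ji}=\frac{\sigma_i^2}{\sigma_i^2-\sigma_j^2},\qquad j\neq i .
\]
Let $d_i$ be the least number of jumps in which the chain can reach $i$ from the support of $\bp$, and let
\begin{equation}\label{kappa}
\kappa_i=\sum p_{j_0}\prod_{l=0}^{d_i-1}b_{j_{l+1}j_l}\,g_{j_li}(S^*),
\end{equation}
the sum running over all such shortest paths $j_0\to\dots\to j_{d_i}=i$. If $i$ cannot be reached, $\kappa_i=0$.
\begin{enumerate}
\item[(H2)] $\kappa_i\neq0$ for every $i$.
\end{enumerate}
This is automatic when each sum has just one term. That is the case if all $p_i>0$. It is also the case if the chain starts from a single state and either all its transition rates are positive or it is an irreducible birth and death chain. For any irreducible $B$ and any $\bp$, (H2) holds when $(\sigma_i(S^*))_i$ avoids an algebraic hypersurface, because $\kappa_i$ is a rational function which is positive when $\sigma_i(S^*)$ is the largest volatility.
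\medskip

Our first result is the analogue of \eqref{dupire}. A {\it relation at the strike $K$} is a non-zero real polynomial $P(\lambda,\xi)$ such that
\[
\big(P(\p_T,K\p_K)\,\CC_\theta\big)(K,T)=0\quad\text{for all }T\in[T_1,T_2].
\]
Its {\it order} is its degree in $\xi$. We give the monomial $\lambda^\alpha\xi^\beta$ the {\it weight} $2\alpha+\beta$, and call the part of $P$ of highest weight its {\it principal part}.

\begin{theorem}\label{T1}
Assume {\rm(H1)} and {\rm(H2)}, and let $K\in J\setminus\{S^*\}$. The least order of a relation at $K$ is $2n$, and it is attained by a relation of weight $2n^2$. The principal part of every relation of order $2n$ is a constant times a power of $\lambda$ times
\[
\prod_{i=1}^n\Big(\lambda-\tfrac12\sigma_i(K)^2\,\xi^2\Big).
\]
\end{theorem}

Thus one finds a linear dependence between derivatives of the price at a single strike. Its order counts the regimes, and the non-zero roots of its principal part at $\xi=1$ are the numbers $\frac12\sigma_i(K)^2$. To recover the transition rates from an interval $I\subset J$ of strikes we need a further condition, which in particular excludes proportional volatilities:
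\begin{enumerate}
\item[(H3)] for each $i$, the derivatives $g_{ji}'$, $j\ne i$, are linearly independent on $I$.
\end{enumerate}

\begin{theorem}\label{T2}
Let $\theta$ satisfy {\rm(H1)} and {\rm(H2)}, and let $I\subset J$. Let $\wt\theta$ be any model, with $\wt n$ regimes, such that $\CC_{\wt\theta}=\CC_\theta$ on $I\times[T_1,T_2]$. Then $\wt n\geq n$. If $\wt n=n$, the regimes of $\wt\theta$ can be relabelled so that
\begin{enumerate}[\rm(a)]
\item $\wt\Sigma=\Sigma$ on $I$;
\item $\wt B=B$, $\wt R=R$ and $\wt Q=Q$, provided {\rm(H3)} holds;
\item $\wt\bp=\bp$, provided $S^*\in I$.
\end{enumerate}
\end{theorem}

No hypothesis is made on $\wt\theta$. One cannot exclude $\wt n>n$, since a regime can always be split into two copies, but $\wt n=n$ if $\wt\theta$ also satisfies (H1) and (H2).

For stability we need a priori bounds. A set $\MM$ of models $\wt\theta$ with $n$ regimes is {\it admissible on $I$} if $\wt B$, $\wt R$, $\wt Q$ and each of the norms $\norm{\wt\Sigma}_{C^m(I)}$ are bounded on $\MM$, and if $\wt\sigma_1$ and the gaps $\wt\sigma_{i+1}-\wt\sigma_i$ have a common positive lower bound on $I$.

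\begin{theorem}\label{T3}
Assume {\rm(H1)} and {\rm(H2)}. Let $I\subset J\setminus\{S^*\}$ and let $\MM$ be admissible on $I$. There is a constant $C$ such that for all $\wt\theta\in\MM$,
\[
\norm{\wt\Sigma-\Sigma}_{C^0(I)}\leq C\int_{T_1}^{T_2}\norm{(\CC_{\wt\theta}-\CC_\theta)(\cdot,T)}_{C^{2n}(I)}\,dT .
\]
If {\rm(H3)} holds, then also
\[
|\wt B-B|+|\wt R-R|+|\wt Q-Q|\leq C\int_{T_1}^{T_2}\norm{(\CC_{\wt\theta}-\CC_\theta)(\cdot,T)}_{C^{2n+3}(I)}\,dT .
\]
\end{theorem}

Here the two models need not be close, their initial laws may differ, and their volatilities outside $I$ are unrelated. If the volatilities agree outside $I$, as in \cite[Theorem 1.1]{BBCS}, we obtain an estimate in the norms of that theorem from finitely many maturities. The interval may now contain the spot, in which case we assume:
\begin{enumerate}
\item[(H4)] the $n$ functions $T\mapsto\p_K^2\CC^i_\theta(S^*,T)$ are linearly independent.
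\end{enumerate}

\begin{theorem}\label{T4}
Assume {\rm(H1)} and {\rm(H2)}, let $I\subset J$, and assume {\rm(H4)} if $S^*\in I$. Let $\MM$ be admissible on $I$, with $\wt\Sigma=\Sigma$ outside $I$ for all $\wt\theta\in\MM$. Suppose that either {\rm(H3)} holds or $\wt B=B$ for all $\wt\theta\in\MM$. Call a finite set $\TT\subset[T_1,T_2]$ \emph{stable} if there is a constant $C$ such that for all $\wt\theta\in\MM$,
\begin{multline*}
\norm{\wt\Sigma-\Sigma}_{L^2(I)}+|\wt B-B|+|\wt R-R|+|\wt Q-Q|+|\wt\bp-\bp|\\
\leq C\sum_{T\in\TT}\norm{(\CC_{\wt\theta}-\CC_\theta)(\cdot,T)}_{H^2(I)} .
\end{multline*}
\begin{enumerate}[\rm(a)]
\item There is an $m_*$ such that every set of at least $m_*$ maturities in $[T_1,T_2]$ is stable.
\item There is a stable set of at most $(2n+1)(n^2+1)$ maturities.
\end{enumerate}
\end{theorem}

The constants in Theorems \ref{T3} and \ref{T4} depend on $\theta$, $\MM$, $I$ and the maturities. They are not explicit, and we do not claim that the number in (b) is optimal. Finally, uniqueness persists for generic volatilities which are allowed to cross.

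\begin{theorem}\label{T5}
Fix $n$, $\bp$, $R$, $Q$ and an irreducible $B$. For $\Sigma$ in a residual set, the conclusions of Theorem \ref{T2} hold for every interval $I$, without assuming {\rm(H1)--(H3)}.
\end{theorem}

The topology here is that of uniform convergence of each derivative of $\Sigma(e^y)$. In Appendix B we show that (H2) and (H3) cannot be dropped from Theorem \ref{T2}. We also show that (H3) and (H4) are generic, and that (H4) is automatic for two regimes started from a single state. Time homogeneity is essential: when the rates do not depend on the regime, a single time-dependent local volatility reproduces all call prices \cite{Dup,Gy}.
\medskip

Let us place these results in the literature. For $n=1$, the recovery of a time-independent volatility was studied as an inverse parabolic problem by Bouchouev and Isakov \cite{BI1,BI2}. Our starting point is \cite{BBCS}. That paper needs only one maturity and less smoothness than we do, but it uses the regime-indexed calls, and it remarks that no Dupire system for ordinary calls seems to be available when the volatilities depend on the price. The Dupire formula of Elliott, Chan and Siu \cite{ECS} likewise involves a price for every regime. He and Zhu \cite{HZ1} single out the availability of only one market price as the main obstacle to calibration, and in \cite{HZ1,HZ2} they treat the problem numerically by Tikhonov regularisation. Jourdain and Zhou \cite{JZ} prove existence of a calibrated regime-switching model with a time-dependent leverage function. For $2\times2$ parabolic systems, Carleman estimates give stability from the observation of one component, provided both components are known at one time \cite{BCGY}. To our knowledge, no uniqueness theorem was available for price-dependent volatilities with hidden regimes.

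The elimination of unobserved components in Section 2 is the input-output method of structural identifiability \cite{LG}. It has been applied to the total density of systems with constant coefficients in \cite{BTFB,CBB}. The known difficulty with this method is that a particular solution may satisfy additional relations, and so fail to determine the eliminated equation \cite{OPT}. We have only one solution, and its initial value is imposed by the pay-off. Our main step, Proposition \ref{P:regular}, shows that it satisfies no additional relation. We take the Laplace transform in the maturity and follow it along a parabola surrounding the spectrum, where the regimes oscillate with different frequencies. A rescaling by the distances $d_i$ then brings all of them to leading order, with amplitudes proportional to $\kappa_i$. The asymptotic integration uses classical techniques \cite{Was}. The compactness argument of Section 6 is modelled on \cite{SU} and \cite[Section 5]{BBCS}.

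\section{The Dupire equation for ordinary calls}

Put $y=\log(K/S^*)$ and $\tau=T$, and let $\omega$ and $\Omega$ be the images of $I$ and $J$. From now on a prime denotes $\p_y$. We write
\[
a_i(y)=\tfrac12\sigma_i(S^*e^y)^2,\quad s_i=a_i^{-1/2},\quad A=\diag(a_i),\quad D=R-Q,\quad E=B-Q .
\]
The triple $(B,R,Q)$ is a linear function of $(D,E)$, since $q_j=-\sum_iE_{ij}$. By \cite[Theorem 2.1]{BBCS}, the column vector $\w=(\CC^i_\theta/S^*)_i$ solves
\begin{equation}\label{system}
\p_\tau\w=\LL\w:=A(\w''-\w')-D\w'+E\w,\qquad \w(y,0)=h(y)\bp,
\end{equation}
where $h(y)=(1-e^y)^+$. It is the only solution of at most exponential growth in $y$. With $\one=(1,\dots,1)$, the observed function is $c=\one\w$. Objects attached to a second model carry a tilde.

The equation $\LL\bu=\lambda\bu$ is equivalent to $Y'=\mathbb AY$, where
\[
Y=\begin{pmatrix}\bu\\ \bu'\end{pmatrix},\qquad
\mathbb A(y,\lambda)=\begin{pmatrix}0&I_n\\ A^{-1}(\lambda-E)&I_n+A^{-1}D\end{pmatrix}.
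\]
Define rows $\br_\beta(y,\lambda)=(U_\beta,V_\beta)$ of length $n+n$, polynomial in $\lambda$, by
\begin{equation}\label{rows}
\br_0=(\one,0),\qquad \br_{\beta+1}=\br_\beta'+\br_\beta\mathbb A .
\end{equation}
The coefficients do not depend on $\tau$, so we may substitute $\p_\tau$ for $\lambda$. By induction,
\begin{equation}\label{derivs}
\p_y^\beta c=U_\beta(y,\p_\tau)\w+V_\beta(y,\p_\tau)\w' .
\end{equation}
Let
\[
\DD(y,\lambda,\xi)=\det\big(\br_\beta(y,\lambda),\ \xi^\beta\big)_{0\leq\beta\leq2n}=\sum_{\beta=0}^{2n}\Delta_\beta(y,\lambda)\,\xi^\beta .
\]
We also write $\DD$ for the operator $\sum\Delta_\beta(y,\p_\tau)\p_y^\beta$. Expansion by cofactors gives
\begin{equation}\label{cofactor}
\sum_{\beta=0}^{2n}\Delta_\beta\br_\beta=0,\qquad \Delta_{2n}=\det(\br_\beta)_{\beta<2n}.
\end{equation}

\begin{lemma}\label{L:scalar}
In every model, $\DD c=0$. The polynomial $\DD(y,\cdot,\cdot)$ has weight at most $2n^2$, and its part of weight $2n^2$ is
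\begin{equation}\label{principal}
\pm\lambda^{n(n-1)}\prod_{i<j}(s_i^2-s_j^2)^2\prod_{i=1}^n(\xi^2-\lambda s_i^2).
\end{equation}
\end{lemma}

\begin{proof}
The equation follows from \eqref{derivs} and \eqref{cofactor}. By \eqref{rows}, $U_\beta$ has weight at most $\beta$ and $V_\beta$ has weight at most $\beta-1$. The parts of exactly these weights are $(\lambda^m\one A^{-m},0)$ for $\beta=2m$ and $(0,\lambda^m\one A^{-m})$ for $\beta=2m+1$. So $\DD$ has weight at most $\sum_{\beta=0}^{2n}\beta-n=2n^2$. In the determinant of the top parts, the $n$ columns of the $V_\beta$ vanish outside the $n$ odd rows. Up to sign, this determinant is therefore the product of the Vandermonde determinants of $(\lambda s_1^2,\dots,\lambda s_n^2)$ and $(\lambda s_1^2,\dots,\lambda s_n^2,\xi^2)$.
\end{proof}

For $n=1$ this is Dupire's equation. The same elimination, applied to an arbitrary smooth $\bu(y,\tau)$, gives
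\begin{equation}\label{residual}
\DD(\one\bu)=\mathcal E\,(\p_\tau-\LL)\bu,
\end{equation}
where $\mathcal E$ is a row of differential operators whose coefficients are polynomials in the entries of $D$, $E$, $A^{-1}$ and the derivatives of $A^{-1}$.

To compare two sets of coefficients with the same $n$, we define their {\it defect}
\begin{equation}\label{defect}
(U,V)=\sum_{\beta=0}^{2n}\wt\Delta_\beta\,\br_\beta .
\end{equation}
Counting weights gives $\deg_\lambda U\leq n^2$ and $\deg_\lambda V\leq n^2-1$. We identify the defect with the vector of its $n_0=n(2n^2+1)$ coefficients, which are functions of $y$. By \eqref{derivs} and $\wt\DD\wt c=0$,
\begin{equation}\label{basic}
\wt\DD(c-\wt c)=\wt\DD c=U(y,\p_\tau)\w+V(y,\p_\tau)\w' .
\end{equation}
The right hand side is a combination, with these coefficients, of the $n_0$ functions
\begin{equation}\label{family}
\p_\tau^\alpha w_j\quad(\alpha\leq n^2),\qquad \p_\tau^\alpha w_j'\quad(\alpha<n^2),\qquad 1\leq j\leq n .
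\end{equation}

\section{Resolvent estimates for the Dupire system}

Let $\HH^m$ be the space of all $\bu$ with $e^y\bu\in H^m(\R)^n$. Note that $h\bp\in\HH^1$.

\begin{lemma}\label{L:resolvent}
There are $\gamma,C\geq1$ such that for $\re k\geq\gamma$ the operator $k^2-\LL:\HH^2\to\HH^0$ is invertible, and
\[
\norm{(k^2-\LL)^{-1}}_{\HH^0\to\HH^m}\leq C\,\frac{|k|^{m-1}}{\re k},\qquad m=0,1,2 .
\]
The constants depend only on bounds for $A^{\pm1}$, $A'$, $D$ and $E$.
\end{lemma}

\begin{proof}
We have $e^y\LL e^{-y}=-H+L_1$, where $H=-\p_yA\p_y\geq0$ is self-adjoint on $L^2$ with domain $H^2$, and $L_1$ is of first order with bounded coefficients. For $t\geq0$,
\[
|k^2+t^2|=|k+\ii t|\,|k-\ii t|\geq\re k\cdot\max(|k|,t).
\]
The spectral theorem gives the bounds with $m=0,1$ for $(k^2+H)^{-1}$. Hence $L_1$ is absorbed by a Neumann series when $\gamma$ is large. The case $m=2$ follows from the equation.
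\end{proof}

So $\LL$ generates an analytic semigroup on $\HH^0$. By uniqueness for \eqref{system},
\begin{equation}\label{contour}
\w(\cdot,\tau)=\frac1{2\pi\ii}\int_\Gamma e^{\lambda\tau}\wh\w(\cdot,\lambda)\,d\lambda,\qquad \wh\w=(\lambda-\LL)^{-1}h\bp,
\end{equation}
where $\Gamma=\{(\gamma+|t|/2+\ii t)^2:t\in\R\}$. On $\Gamma$ the resolvent is uniformly bounded from $\HH^0$ to $\HH^2$. It follows that $\w$ is analytic in $\tau>0$ with values in $\HH^2$, and, by the equation, in every $\HH^m$. A Neumann series shows also that $\w$ and its $\tau$-derivatives, with values in $\HH^2$, are analytic along any line segment of coefficients $(A,D,E)$, locally uniformly in $\tau>0$.

For $y<0$, the equation $(\lambda-\LL)\bu=h\bp$ has the particular solution
\[
\rho(y,\lambda)=(\lambda-E)^{-1}\bp-e^y(\lambda-E+D)^{-1}\bp,
\]
which is rational in $\lambda$. Put
\[
\wh\w^\circ=\wh\w-1_{\{y<0\}}\rho,\qquad t_i(y)=\Big|\int_0^ys_i\Big|,\qquad \Lambda=\diag(k^{2d_i}).
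\]

\begin{lemma}\label{L:wkb}
Let $y\neq0$, and suppose that the $a_i$ are pairwise distinct on the closed segment between $0$ and $y$. Fix $\gamma$ large enough, and let $k\to\infty$ on the line $\re k=\gamma$.

{\rm(a)} If every state can be reached, there is a basis $\f_1,\dots,\f_n$ of $\R^n$ such that
\begin{align*}
k^3\Lambda\,\wh\w^\circ(y,k^2)&=\sum_i\kappa_i\,e^{-kt_i(y)}\f_i+O(|k|^{-1}),\\
k^2\Lambda\,\p_y\wh\w^\circ(y,k^2)&=-\operatorname{sgn}(y)\sum_i\kappa_i\,s_i(y)\,e^{-kt_i(y)}\f_i+O(|k|^{-1}).
\end{align*}

{\rm(b)} For every $B$ and every $\bp\in\R^n$,
\[
k^3\,\one\wh\w^\circ(y,k^2)=\sum_ip_i\,\varepsilon_i\,e^{-kt_i(y)}+O(|k|^{-1}),
\]
where $\varepsilon_i>0$ depends only on $D_{ii}$ and on the restriction of $a_i$ to the segment.
\end{lemma}

The proof is given in Appendix A. Under the hypothesis of the lemma, the numbers $t_i=t_i(y)$ are positive and distinct. We will use the following consequence: for a rational function $\phi$ and constants $x_i$,
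\begin{equation}\label{freq}
\phi(k)=\sum_ix_ie^{-kt_i}+o(1)\ \text{ on }\re k=\gamma\quad\Longrightarrow\quad x_1=\dots=x_n=0 .
\end{equation}
Indeed, $\phi$ is bounded at infinity on the line, so it has a limit there. Multiplying by $e^{kt_j}$ and averaging over long segments of the line gives $x_j=0$.

We call a point $y$ {\it regular} if the $a_i(y)$ are distinct and the functions
\[
\p_\tau^\alpha w_j(y,\cdot),\quad \p_\tau^\alpha w'_j(y,\cdot),\qquad \alpha\geq0,\ 1\leq j\leq n,
\]
are linearly independent. By analyticity, independence on $(0,\infty)$ is the same as independence on any subinterval.

\begin{proposition}\label{P:regular}
Under {\rm(H1)} and {\rm(H2)}, every $y\in\Omega\setminus\{0\}$ is regular.
\end{proposition}

\begin{proof}
Suppose that $U(\p_\tau)\w(y,\cdot)+V(\p_\tau)\w'(y,\cdot)=0$ on $(0,\infty)$, for rows of polynomials $U$ and $V$ which are not both zero. The semigroup bounds $\norm{\w(\cdot,\tau)}_{\HH^m}\leq C\tau^{-m/2}e^{C\tau}$ and interpolation give $|\w|+|\w'|\leq C\tau^{-3/4}e^{C\tau}$, locally uniformly in $y$. Extend $\w$ by zero to $\tau<0$. The left hand side of our identity becomes a distribution supported at $\tau=0$. Its Laplace transform $U\wh\w+V\wh\w'$ is therefore a polynomial in $\lambda$. By analytic continuation,
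\[
\phi(k):=U(k^2)\wh\w^\circ(y,k^2)+V(k^2)\p_y\wh\w^\circ(y,k^2)
\]
is a rational function on $\re k\geq\gamma$.

The rows $k^{-3}U(k^2)\Lambda^{-1}$ and $k^{-2}V(k^2)\Lambda^{-1}$ are Laurent polynomials in $k$. The first is odd and the second is even. So the highest power $k^m$ which occurs in either of them occurs in only one, with a coefficient row $\ell\neq0$. By Lemma \ref{L:wkb}(a),
\[
k^{-m}\phi(k)=\sum_ix_ie^{-kt_i}+o(1),
\]
where either $x_i=\kappa_i\,\ell\f_i$ for all $i$, or $x_i=-\operatorname{sgn}(y)\kappa_is_i(y)\,\ell\f_i$ for all $i$. By \eqref{freq} and (H2), $\ell\f_i=0$ for all $i$. This is impossible, since the $\f_i$ form a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{derivs} and Proposition \ref{P:regular}, a non-zero polynomial $P=\sum P_\beta(\lambda)\xi^\beta$ is a relation if and only if $\sum P_\beta\br_\beta=0$. By \eqref{principal}, $\Delta_{2n}\ne0$, so $\br_0,\dots,\br_{2n-1}$ are independent over $\R(\lambda)$. Hence no relation has order less than $2n$, while $\DD$ is a relation of order $2n$ and weight $2n^2$. If $P$ is another one of order $2n$, then $\Delta_{2n}P-P_{2n}\DD$ must vanish, for otherwise it would be a relation of lower order. Taking principal parts and using \eqref{principal} gives the last assertion.
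\end{proof}

This proof applies at any regular point. We also record how the initial law is detected.

\begin{lemma}\label{L:initial}
Let $y$ be as in Lemma \ref{L:wkb}. Consider two systems \eqref{system} with initial vectors $\bp,\wt\bp\in\R^n$, such that $\wt D=D$ and $\wt A=A$ between $0$ and $y$. If $\wt c(y,\cdot)=c(y,\cdot)$ on an interval, then $\wt\bp=\bp$.
\end{lemma}

\begin{proof}
The two Laplace transforms agree. Subtract the two expansions given by Lemma \ref{L:wkb}(b) and apply \eqref{freq}.
\end{proof}

\section{Stability estimate for the coefficients}

We now show that the defect \eqref{defect} controls the difference of the coefficients. This section is purely algebraic. It concerns coefficients $(A,D,E)$ on an interval where the $a_i$ are distinct, and the signs of the entries of $E$ play no role. A {\it series} is a formal Laurent series in $k^{-1}$ whose coefficients are smooth functions of $y$. For a scalar series $\mu$ we write $\p_\mu=\p_y+\mu$.

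\begin{lemma}\label{L:formal}
For each $i$ there are a scalar series $\mu=\sum_{m\geq-1}\mu_mk^{-m}$ and a vector series $\varphi$ such that
\begin{equation}\label{formal}
\big(A(\p_\mu^2-\p_\mu)-D\p_\mu+E-k^2\big)\varphi=0,\qquad \one\varphi=1,
\end{equation}
and
\begin{equation}\label{mu}
\begin{aligned}
\mu_{-1}&=s_i,&\mu_0&=\tfrac12\big(1+D_{ii}s_i^2-s_i'/s_i\big),\\
\mu_1&=-\tfrac12s_iE_{ii}+\Phi_1,\qquad&\mu_2&=\sum_{j\neq i}E_{ji}\,g_{ji}'+\Phi_2 .
\end{aligned}
\end{equation}
Here $\Phi_1$ is a universal polynomial in $s_i^{\pm1},s_i',s_i'',D_{ii}$, and $\Phi_2$ is a universal polynomial in these quantities, $s_i'''$ and $E_{ii}$.
\end{lemma}

\begin{proof}
We first solve the differential equation with a pair $(\zeta,\psi)$ in place of $(\mu,\varphi)$, where $\zeta=ks_i+\sum_{m\geq0}\zeta_mk^{-m}$, $\psi_i=1$ and $\psi_j=O(k^{-2})$ for $j\neq i$. The $i$-th equation is
\begin{equation}\label{ith}
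a_i(\zeta'+\zeta^2-\zeta)-D_{ii}\zeta+E_{ii}+\sum_{j\neq i}E_{ij}\psi_j=k^2 .
\end{equation}
At order $k^{1-m}$ it determines $\zeta_m$, which appears with the factor $2a_is_i$. The $j$-th equation at order $k^{2-m}$ determines the coefficient of $k^{-m}$ in $\psi_j$, which appears with the factor $a_j/a_i-1\neq0$. So the equations can be solved recursively, and the first step gives
\[
\psi_j=k^{-2}E_{ji}\,g_{ji}+O(k^{-3}).
\]
The sum in \eqref{ith} does not affect $\zeta_0$, $\zeta_1$ or $\zeta_2$. Thus $\zeta_0$ and $\zeta_1$ have the form claimed for $\mu_0$ and $\mu_1$, and $\zeta_2$ has the form claimed for $\Phi_2$. Now put $\varphi=\psi/(\one\psi)$ and $\mu=\zeta+(\one\psi)'/(\one\psi)$.
\end{proof}

For a scalar series $\mu$, let $\wt\DD[\mu]=\sum_\beta\wt\Delta_\beta(y,k^2)\,\p_\mu^\beta1$. For the series of the lemma, the induction which gave \eqref{derivs} gives $\p_\mu^\beta1=U_\beta\varphi+V_\beta\p_\mu\varphi$, with $\lambda=k^2$. Hence
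\begin{equation}\label{Dmu}
\wt\DD[\mu]=U\varphi+V\p_\mu\varphi .
\end{equation}
Taking the two sets of coefficients equal shows that $\DD[\mu]=0$.

\begin{proposition}\label{P:coeff}
Let $a_1<\dots<a_n$ on $\omega$, and let $(\wt A,\wt D,\wt E)$ obey the bounds which define an admissible set. Put $\delta_m=\norm{(U,V)}_{C^m(\omega)}$. Then
\[
\norm{\wt A-A}_{C^0(\omega)}\leq C\delta_0,\qquad |\wt D-D|+\sum_i|\wt E_{ii}-E_{ii}|\leq C\delta_3 .
\]
If {\rm(H3)} holds, then also $|\wt E-E|\leq C\delta_3$.
\end{proposition}

\begin{proof}
The left hand sides are bounded, so we may assume that $\delta_0$ is small. Fix $i$, and let $\mu$ and $\wt\mu$ be the series of Lemma \ref{L:formal} for the two sets of coefficients. Then $\wt\DD[\wt\mu]=0$. By \eqref{Dmu}, each coefficient of $\wt\DD[\mu]$ is $O(\delta_m)$ in $C^m(\omega)$.

Let $\Pi(y,\xi)$ be the polynomial \eqref{principal} for $\wt A$, at $\lambda=1$. The coefficient of $k^{2n^2}$ in $\wt\DD[\mu]$ is $\Pi(y,s_i)$. The roots $\pm\wt s_j$ of $\Pi$ are uniformly separated, so each $s_i(y)$ lies within $C\delta_0$ of some $\wt s_j(y)$. Both families are strictly ordered and $\delta_0$ is small, so $j=i$. This proves the first estimate. Moreover, $\Pi(y,s_i)$ is the product of $s_i-\wt s_i$ and a function which is bounded in $C^3$ and bounded away from zero. Therefore
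\begin{equation}\label{induct}
\norm{\mu_m-\wt\mu_m}_{C^{2-m}(\omega)}\leq C\delta_3
\end{equation}
holds for $m=-1$.

We prove \eqref{induct} for $m=0,1,2$ by induction. The series $\p_\mu^\beta1$ is a sum of products $\prod_j\p_y^{\alpha_j}\mu$ with $\sum(\alpha_j+1)=\beta$. In it, a product $\prod_j\p_y^{\alpha_j}\mu_{l_j}$ of coefficients comes with the power $k^{\beta-\sum(\alpha_j+l_j+1)}$. Also $\wt\Delta_\beta(y,k^2)$ has degree at most $2n^2-\beta$ in $k$. So the coefficient of $k^{2n^2-1-m}$ in $\wt\DD[\mu]$ is
\[
\p_\xi\Pi(y,\mu_{-1})\,\mu_m+\big(\text{a polynomial in the }\p_y^\alpha\mu_l\text{ with }l<m,\ \alpha\leq m-l\big),
\]
where the coefficients of the polynomial are bounded in $C^2(\omega)$. The same formula holds for $\wt\mu$, and $|\p_\xi\Pi(y,\wt s_i)|$ is bounded below. Subtracting the two formulas gives \eqref{induct}, because $\alpha+2-m\leq2-l$.

We now have \eqref{induct} for all $i$. Reading \eqref{mu} in order, we find that $\wt D_{ii}-D_{ii}$, then $\wt E_{ii}-E_{ii}$, and finally $\sum_{j\ne i}(\wt E_{ji}-E_{ji})g_{ji}'$ are $O(\delta_3)$, the last uniformly on $\omega$. Under (H3), this last function controls the off-diagonal entries of the $i$-th column of $\wt E-E$.
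\end{proof}

\section{Completion of the proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f_1,\dots,f_{n_0}$ be the functions \eqref{family}, and fix a non-zero $\chi\in C_c^\infty(T_1,T_2)$ with $\chi\geq0$. The Gram matrix $\big(\int\chi f_jf_l\,d\tau\big)$ is smooth in $y$. By Proposition \ref{P:regular} it is invertible at every point of the compact interval $\omega$. Multiply \eqref{basic} by $\chi f_l$, integrate in $\tau$, and move all $\tau$-derivatives off $c-\wt c$ by parts. Solving for the coefficients of $(U,V)$ gives
\[
\delta_m\leq C\int_{T_1}^{T_2}\norm{(c-\wt c)(\cdot,\tau)}_{C^{2n+m}(\omega)}\,d\tau,\qquad m=0,3 .
\]
The theorem follows from Proposition \ref{P:coeff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
With Section 7 in mind, we prove the assertions about $\wt n$ and $\wt\Sigma$ using only two properties:
\begin{equation}\label{weak}
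\begin{gathered}
\text{regular points are dense in $\omega$;}\\
\text{the pairs $(a_i,a_i')$ are distinct at each point of $\omega$.}
\end{gathered}
\end{equation}

Let $y\in\omega$ be regular. The $2\wt n+1$ rows $\wt\br_0,\dots,\wt\br_{2\wt n}$ have length $2\wt n$, so they are dependent over $\R[\lambda]$. By \eqref{derivs} this gives a relation for $\wt c=c$ of order at most $2\wt n$. Hence $\wt n\geq n$. Suppose now that $\wt n=n$. Since there is no relation of lower order, $\wt\Delta_{2n}(y,\cdot)\neq0$. By \eqref{basic} the defect vanishes at regular points, and so on all of $\omega$.

We do not yet know that the $\wt a_j$ are distinct, so Proposition \ref{P:coeff} cannot be applied directly. Every subinterval of $\omega$ contains a smaller one on which the $a_i$ are distinct and $\wt\Delta_{2n}(y,\cdot)$ is non-zero of constant degree. There $\wt\Delta_{2n}(y,k^2)$ is an invertible series. Fix $i$ and take $\mu$ from Lemma \ref{L:formal}. Define a vector series $Y$ by
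\[
\wt\br_\beta Y=\p_\mu^\beta1,\qquad \beta<2n .
\]
By \eqref{Dmu}, $\wt\DD[\mu]=0$, so \eqref{cofactor} shows that this equality also holds for $\beta=2n$. Applying $\p_\mu$ and using \eqref{rows}, we get $\wt\br_\beta(\p_\mu Y-\wt{\mathbb A}Y)=0$ for $\beta<2n$. Hence $\p_\mu Y=\wt{\mathbb A}Y$. The first $n$ components of $Y$ thus form a non-zero series which solves \eqref{formal} with the coefficients $(\wt A,\wt D,\wt E)$. Its leading coefficient is annihilated by $\wt A/a_i-I_n$. So $a_i$ equals one of the $\wt a_j$ at some point of the subinterval.

By density and continuity, $\prod_j(a_i-\wt a_j)=0$ on $\omega$ for each $i$. Consequently
\[
\prod_i(x-a_i(y))=\prod_j(x-\wt a_j(y)),
\]
first where the $a_i$ are distinct, and then on all of $\omega$. Formal power series form an integral domain. So at each point the Taylor series of the $\wt a_j$ are a permutation of those of the $a_i$. By \eqref{weak}, the permutation which matches the pairs $(\wt a_j,\wt a_j')$ with the pairs $(a_i,a_i')$ is unique and locally constant. It is therefore constant, which proves (a).

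Assertion (b) now follows from Proposition \ref{P:coeff}, applied on an interval where the $a_i$ are distinct and (H3) holds. Assertion (c) follows from Lemma \ref{L:initial} with $y\in\omega$ close to $0$, since the $a_i(0)$ are distinct and Proposition \ref{P:coeff} gives $\wt D=D$ without (H3).
\end{proof}

\section{Extension to finitely many maturities}

In this section the hypotheses of Theorem \ref{T4} are in force, and we write a model as $(A,D,E,\bp)$. By the Arzel\`a--Ascoli theorem we may replace $\MM$ by its closure and assume that it is compact in the smooth topology.

A {\it direction} is a list $\dot\theta=(F,\dot D,\dot E,\dot\bp)$, where $F$ and $\dot D$ are diagonal and $F\in L^2$ is supported in $\omega$. If (H3) is not assumed, we require $\dot E$ to be diagonal. Put
\[
\norm{\dot\theta}=\norm F_{L^2}+|\dot D|+|\dot E|+|\dot\bp|,\qquad \dot\LL=F(\p_y^2-\p_y)-\dot D\p_y+\dot E .
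\]
The linearized solution is
\begin{equation}\label{lin}
\z=\frac1{2\pi\ii}\int_\Gamma e^{\lambda\tau}(\lambda-\LL)^{-1}\big(\dot\LL\wh\w+h\dot\bp\big)\,d\lambda .
\end{equation}
The equation for $\wh\w$ gives $\norm{\wh\w}_{C^2(\omega)}\leq C|\lambda|$ on $\Gamma$. Hence $\z$ is analytic in $\tau>0$, it satisfies $(\p_\tau-\LL)\z=\dot\LL\w$, and
\begin{equation}\label{forward}
\norm{\z}_{C^m([T_1,T_2];H^2(\omega))}\leq C_m\norm{\dot\theta}\quad\text{for every }m .
\end{equation}
By the resolvent identity, $\wt\w-\w$ is given by \eqref{lin} with $\dot\theta=\wt\theta-\theta$ and with $(\lambda-\wt\LL)^{-1}$ in place of $(\lambda-\LL)^{-1}$. So it also obeys \eqref{forward}, uniformly on $\MM$.

Fix $y_0\in\omega\setminus\{0\}$, and let $c^j$ be the function $c$ for the coefficients of $\theta$ and the initial vector $e_j$. By Lemma \ref{L:initial}, the $c^j(y_0,\cdot)$ are linearly independent. Call $T\in(T_1,T_2)$ {\it good} if their Wronskian does not vanish at $T$, and if the Wronskian in $\tau$ of the functions \eqref{family} does not vanish at $(y,T)$ for a dense set of $y\in\omega$. The Wronskian of independent analytic functions has isolated zeros. Applying Proposition \ref{P:regular} at a countable dense set of points, we see that all but countably many $T$ are good. Put $m_0=n_0+n^2$.

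\begin{lemma}\label{L:jets}
Let $T$ be good.

{\rm(a)} If $\wt\theta\in\MM$ and $\p_\tau^\alpha(\wt c-c)(\cdot,T)=0$ on $\omega$ for $\alpha<m_0$, then $\wt\theta=\theta$.

{\rm(b)} If $F$ is smooth on $\omega$, $\z$ is smooth on $\omega\times[T_1,T_2]$, and $\p_\tau^\alpha\one\z(\cdot,T)=0$ on $\omega$ for $\alpha<m_0$, then $\dot\theta=0$.
\end{lemma}

\begin{proof}
(a) The operator $\wt\DD$ has order at most $n^2$ in $\tau$. So the $\tau$-derivatives of \eqref{basic} of order less than $n_0$ vanish at $T$. The defect therefore vanishes on a dense subset of $\omega$, and hence on $\omega$. Proposition \ref{P:coeff} gives $\wt\LL=\LL$. Then $\wt c-c=\sum(\wt p_j-p_j)c^j$, and the first Wronskian condition gives $\wt\bp=\bp$.

(b) For small $t$, consider on $\omega$ the operator $\LL_t=\LL+t\dot\LL$, its scalar operator $\DD_t$, and its defect $(U_t,V_t)$ relative to $\LL$. We have $(\p_\tau-\LL_t)(\w+t\z)=-t^2\dot\LL\z$. By \eqref{residual},
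\[
U_t\w+V_t\w'=\DD_tc=-t\,\DD_t(\one\z)+O(t^2),
\]
and this may be differentiated in $\tau$. The defect is smooth in $(t,y)$ and vanishes at $t=0$. The argument of (a) shows that its $t$-derivative at $0$ vanishes on $\omega$. So $\delta_3=O(t^2)$, and Proposition \ref{P:coeff} gives
\[
|t|\big(\norm F_{C^0(\omega)}+|\dot D|+|\dot E|\big)=O(t^2).
\]
Thus $\dot\LL=0$. Then $\one\z=\sum\dot p_jc^j$, and $\dot\bp=0$ as before.
\end{proof}

Let $\bv=\w''-\w'$. For every $y\in\omega$,
\begin{equation}\label{vindep}
v_1(y,\cdot),\dots,v_n(y,\cdot)\ \text{ are linearly independent.}
\end{equation}
For $y\neq0$ this follows from Proposition \ref{P:regular}, since $A\bv=\p_\tau\w+D\w'-E\w$. For $y=0$ it is (H4).

\begin{lemma}\label{L:compact}
Let $\mathcal F$ be a family of functionals $\ell=\p_\tau^\alpha|_{\tau=T}$, with various $\alpha\geq0$ and $T\in[T_1,T_2]$. Suppose that
\begin{enumerate}[\rm(i)]
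\item for each $y\in\omega$, the vectors $\ell\bv(y)$, $\ell\in\mathcal F$, span $\R^n$;
\item $\mathcal F$ contains either all derivatives at some $T$, or all those of order less than $m_0$ at a good $T$.
\end{enumerate}
Then there is no sequence $\theta_\nu\in\MM\setminus\{\theta\}$ for which $\z_\nu=(\w_\nu-\w)/\norm{\theta_\nu-\theta}$ satisfies $\ell(\one\z_\nu)\to0$ in $H^2(\omega)$ for every $\ell\in\mathcal F$.
\end{lemma}

\begin{proof}
Suppose there is one; we pass to subsequences freely. Let $\theta_\nu\to\theta_\infty\in\MM$. Then $\ell(c_\infty-c)=0$ on $\omega$ for all $\ell\in\mathcal F$. By (ii) and Lemma \ref{L:jets}(a), $\theta_\infty=\theta$. Here and below, the first case of (ii) reduces to the second by analyticity in $\tau$.

The unit directions $\dot\theta_\nu=(\theta_\nu-\theta)/\norm{\theta_\nu-\theta}$ converge weakly to some $\dot\theta$. By \eqref{forward} and the compactness of $H^2(\omega)\subset H^1(\omega)$, the $\z_\nu$ converge in $C^m([T_1,T_2];H^1(\omega))$ for every $m$. Passing to the weak limit in the contour integral identifies the limit as the function $\z$ of \eqref{lin}.

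Multiplying $(\p_\tau-\LL_\nu)\z_\nu=\dot\LL_\nu\w$ by $\one A_\nu^{-1}$ gives
\begin{multline}\label{elliptic}
\one A_\nu^{-1}F_\nu\bv=-(\p_y^2-\p_y)(\one\z_\nu)\\
+\one A_\nu^{-1}\big((\p_\tau+D_\nu\p_y-E_\nu)\z_\nu+\dot D_\nu\w'-\dot E_\nu\w\big).
\end{multline}
Second derivatives in $y$ now fall only on the observed sum. If we apply $\ell\in\mathcal F$, the right hand side therefore converges strongly in $L^2(\omega)$. By (i) and the compactness of $\omega$, finitely many of the vectors $\ell\bv(y)$ form the rows of a matrix which has a smooth left inverse on $\omega$. Hence $A_\nu^{-1}F_\nu$ converges strongly in $L^2$, and $\norm{\dot\theta}=1$.

In the limit, $\ell(\one\z)=0$ on $\omega$ for all $\ell\in\mathcal F$. Suppose that $\z$ is smooth in $\tau$ with values in $H^{m+1}(\omega)$, which we know for $m=1$. The limit of \eqref{elliptic} and the left inverse give $F\in H^m(\omega)$. The equation for $\z$ then shows that $\z$ is smooth in $\tau$ with values in $H^{m+2}(\omega)$. So $F$ and $\z$ are smooth, and Lemma \ref{L:jets}(b) gives $\dot\theta=0$, a contradiction.
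\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $(\TT_\nu)$ be a sequence of finite subsets of $[T_1,T_2]$. Let $\mathcal F$ consist of those $\p_\tau^\alpha|_{\tau=T}$ for which $\TT_\nu$ contains, for large $\nu$, $\alpha+1$ distinct points tending to $T$. We claim that if $\mathcal F$ satisfies (i) and (ii), then some $\TT_\nu$ is stable. If not, we can choose for each $\nu$ a model $\theta_\nu\neq\theta$ for which the values of $\one\z_\nu$ on $\TT_\nu$ are so small that all their divided differences have $H^2(\omega)$-norm at most $1/\nu$. By \eqref{forward}, $\alpha!$ times a divided difference at $\alpha+1$ points tending to $T$ differs from $\p_\tau^\alpha\one\z_\nu(\cdot,T)$ by $o(1)$ in $H^2(\omega)$. This contradicts Lemma \ref{L:compact} and proves the claim.

(a) Otherwise there are unstable sets $\TT_\nu$ with at least $\nu^2$ elements. At least $\nu$ of these lie in an interval of length $(T_2-T_1)/\nu$. Along a subsequence these intervals shrink to a point $T$, so $\mathcal F$ contains all derivatives at $T$. Condition (i) follows from \eqref{vindep} and analyticity. This contradicts the claim.

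(b) We first find $\tau_0,\dots,\tau_n\in(T_1,T_2)$ such that the vectors $\bv(y,\tau_l)$ span $\R^n$ for every $y\in\omega$. Let $f(x,y,\tau)=x\cdot\bv(y,\tau)$, with $x$ in the unit sphere of $\R^n$. By \eqref{vindep} and analyticity, each zero of $f$ with $y\in\omega$ lies in one of the sets $\{\p_\tau^\alpha f=0,\ \p_\tau^{\alpha+1}f\neq0\}$. These are covered by countably many smooth graphs $\tau=\phi_j(x,y)$. If $(\tau_0,\dots,\tau_n)$ does not have the spanning property, it lies in the image of one of the maps $(\phi_{j_0},\dots,\phi_{j_n})$. Since $(x,y)$ ranges over a manifold of dimension $n$, these images are null in $\R^{n+1}$. So almost every choice works.

Now take a good $T$, and for large $\nu$ let
\[
\TT_\nu=\{\tau_0,\dots,\tau_n\}\cup\{T+j/\nu:\ 0\leq j<m_0\}.
\]
By the claim one of these sets is stable, and $n+1+m_0=(2n+1)(n^2+1)$.
\end{proof}

\section{Extension to crossing volatilities}

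\begin{proof}[Proof of Theorem \ref{T5}]
The matrices $A$ form an open convex subset of a Fr\'echet space, and so a Baire space. We impose countably many open dense conditions.

First, at each rational $y$ we require that the $a_i(y)$ be distinct and that, for each $i$, the Wronskian of the $g_{ji}'$, $j\neq i$, be non-zero. This is the non-vanishing of rational functions of a finite jet of $A$ at $y$. They are not identically zero, since $a_j=a_i(1-1/g_{ji})$ lets us vary the jets of the $g_{ji}$ freely.

Second, on each interval $[-m,m]$ we require that the pairs $(a_i,a_i')$ be distinct. This condition is open. By Sard's theorem it can be achieved by adding small constants to the $a_i$.

Third, for each rational $y\neq0$ and each $m$, we require that the functions $\p_\tau^\alpha w_j(y,\cdot)$ and $\p_\tau^\alpha w_j'(y,\cdot)$, $\alpha\leq m$, have non-zero Gram determinant in $L^2(1,2)$. This is open by \eqref{contour}. Since $B$ is irreducible, there is a constant matrix $A_1$ satisfying (H1) and (H2). By Proposition \ref{P:regular}, the determinant is non-zero at $A_1$. It is analytic along the segment from any $A$ to $A_1$, so it is non-zero at points arbitrarily close to $A$.

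On the resulting residual set, every interval satisfies \eqref{weak} and contains a subinterval on which the $a_i$ are distinct and (H3) holds. Moreover the $a_i(0)$ are distinct. These are the only properties used in the proof of Theorem \ref{T2}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L:wkb}}

We prove both parts at once by allowing any integers $0\leq d_j\leq n-1$ such that
\[
p_j\neq0\ \Rightarrow\ d_j=0,\qquad b_{jl}\neq0\ \Rightarrow\ d_j\leq d_l+1 .
\]
For (a) they are the distances of the introduction, and for (b) they are all zero. Let $N_{jl}=b_{jl}$ if $d_j=d_l+1$, and $N_{jl}=0$ otherwise. The matrix $N$ is nilpotent, and
\begin{equation}\label{gauge}
\Lambda\bp=\bp,\qquad \Lambda E\Lambda^{-1}=k^2N+O(1).
\end{equation}
\medskip

\noindent 1. {\it A Riccati equation.} If $\bu'=M\bu$, then $(\LL-k^2)\bu=A\,\mathcal R(M)\bu$, where
\[
\mathcal R(M)=M^2+M'-(I_n+A^{-1}D)M+A^{-1}(E-k^2).
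\]
Put $M_{-1}=-A^{-1/2}$, and for $m\geq-1$ define $M_{m+1}$ by
\begin{multline*}
A^{-1/2}M_{m+1}+M_{m+1}A^{-1/2}\\
=\sum_{l=0}^mM_lM_{m-l}+M_m'-(I_n+A^{-1}D)M_m+1_{\{m=0\}}A^{-1}E .
\end{multline*}
One solves this entry by entry, dividing by $s_j+s_l$. So all $M_m$ are smooth and bounded on $\R$, whether or not the volatilities cross. The matrix $M_0$ is diagonal, and its $i$-th entry depends only on $a_i$ and $D_{ii}$. Set
\[
M^\pm=\sum_{m=-1}^{2n+3}M_m(\pm k)^{-m},\qquad\text{so that}\quad\mathcal R(M^\pm)=O(|k|^{-2n-3})
\]
uniformly on $\R$.

Let $\mathcal A_m$ be the space of matrices whose $(j,l)$ entry vanishes whenever $2(d_j-d_l)>m$. Diagonal matrices lie in $\mathcal A_0$, we have $E\in\mathcal A_2$, and $\mathcal A_m\mathcal A_l\subset\mathcal A_{m+l}$. By induction, $M_m\in\mathcal A_{m+1}$. Consequently
\begin{equation}\label{Z}
\Lambda M^\pm\Lambda^{-1}=\mp kZ(y)+Z_0(y)+O(|k|^{-1}),
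\end{equation}
where $Z$ and $Z_0$ are real, and $Z-A^{-1/2}$ has non-zero $(j,l)$ entries only for $d_j>d_l$. In particular the eigenvalues of $Z$ are the $s_i$. The terms of order $k^2$ in $\Lambda\mathcal R(M^\pm)\Lambda^{-1}$ give, by \eqref{gauge},
\begin{equation}\label{Zsquare}
Z^2=A^{-1}(I_n-N).
\end{equation}
\medskip

\noindent 2. {\it An approximate solution.} Let $\bu^\pm$ solve $(\bu^\pm)'=M^\pm\bu^\pm$ on $\pm y\geq0$. Put $\bu=\bu^+$ for $y>0$ and $\bu=\rho+\bu^-$ for $y<0$. This function is $C^1$ if, at $y=0$,
\[
\bu^-=\bu^+-\rho,\qquad (M^+-M^-)\bu^+=\rho'-M^-\rho .
\]
By \eqref{gauge}, at $y=0$ we have
\[
\Lambda\rho=O(|k|^{-4}),\qquad \Lambda\rho'=-k^{-2}(I_n-N)^{-1}\bp+O(|k|^{-4}).
\]
By \eqref{Z} and \eqref{Zsquare}, the matching conditions have a unique solution for large $|k|$, and
\begin{equation}\label{at0}
k^3\Lambda\bu^\pm(0)=\tfrac12Z(0)^{-3}A(0)^{-1}\bp+O(|k|^{-1}).
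\end{equation}
Since $M^\pm=\mp kA^{-1/2}+O(1)$, differentiating $|\bu^\pm|^2$ shows that
\[
|\bu^\pm(y)|\leq e^{-2|y|}|\bu^\pm(0)|
\]
if $\gamma$ is large. Hence $\bu\in\HH^2$, and $(k^2-\LL)\bu-h\bp=O(|k|^{-2n-3})$ in $\HH^0$. Lemma \ref{L:resolvent} and $|\Lambda|\leq|k|^{2n-2}$ now give
\begin{equation}\label{error}
\Lambda(\wh\w-\bu)=O(|k|^{-4})\quad\text{in }\HH^2,\text{ and so locally in }C^1 .
\end{equation}
\medskip

\noindent 3. {\it The amplitudes.} We now work between $0$ and $y$, where the $a_i$ are distinct. Define a row $\eta^i$ as follows. Let $\eta^i_i=1$, and let $\eta^i_j=0$ for the other $j$ with $d_j\geq d_i$. For $d_j<d_i$, in order of decreasing $d_j$, let
\[
\eta^i_j=g_{ji}\sum_l\eta^i_lN_{lj}.
\]
Then $\eta^i(I_n-N)=a_i^{-1}\eta^iA$. By \eqref{Zsquare}, $\eta^iA$ is a left eigenvector of $Z^2$ for the simple eigenvalue $s_i^2$, and therefore of $Z$ for $s_i$. Let $\Theta$ be the matrix with rows $\eta^iA$, so that $\Theta Z\Theta^{-1}=A^{-1/2}$. Unfolding the recursion shows that $\eta^i(0)\bp$ is the sum \eqref{kappa} in case (a). In case (b) it is $p_i$.

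Take the sign $\pm$ to be that of $y$. By \eqref{Z} and \eqref{at0}, the vector $x=k^3\Theta\Lambda\bu^\pm$ satisfies
\[
x'=\big(\mp kA^{-1/2}+G+O(|k|^{-1})\big)x,\qquad x_i(0)=\tfrac12a_i(0)^{3/2}\eta^i(0)\bp+O(|k|^{-1}),
\]
with $G=(\Theta'+\Theta Z_0)\Theta^{-1}$. Let $G_1$ have zero diagonal and off-diagonal entries $\pm G_{jl}/(s_j-s_l)$. The substitution $x=(I_n+G_1/k)\bar x$ removes the off-diagonal part of $G$, up to a further term $O(|k|^{-1})$. The propagators of the remaining diagonal system are bounded on the segment, because $\re k$ is fixed. Gronwall's inequality yields
\[
x_i(y)=e^{-kt_i(y)}\exp\Big(\int_0^yG_{ii}\Big)\,x_i(0)+O(|k|^{-1}).
\]
Together with \eqref{error}, this proves the first formula of (a), with
\[
\f_i=\tfrac12a_i(0)^{3/2}\exp\Big(\int_0^yG_{ii}\Big)\,\Theta(y)^{-1}e_i .
\]
The second follows from \eqref{Z}, \eqref{error} and $Z(y)\f_i=s_i(y)\f_i$. In case (b) we have $\Theta=A$ and $Z_0=M_0$. So $\f_i=\varepsilon_ie_i$, with $\varepsilon_i$ as stated. \qed

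\section{The hypotheses (H2), (H3) and (H4)}

In the two examples below, $R=Q=0$ and the volatilities are constant. Conditioning on the chain shows that $\CC_\theta(\cdot,\tau)$ then depends only on the law of $\int_0^\tau a_{X_t}dt$.
\medskip

\noindent 1. {\it Without {\rm(H2)} the volatilities need not be determined.} Let $0<t<1/2$. Take five states $0,\dots,4$, each left at rate one, with
\[
a_0=3,\quad a_1=1,\quad a_2=2,\quad a_3=1+t,\quad a_4=2-t .
\]
The chain starts at $0$, from where it jumps to $1$ or $2$ with equal probability. From $1$ it jumps to $3$ and $4$ with probabilities $t$ and $1-t$, and from $2$ with probabilities $1-t$ and $t$. From $3$ and $4$ it returns to $0$. This chain is irreducible, and (H1) holds after relabelling. For $\lambda,z>0$ let $x_j=(\lambda+1+za_j)^{-1}$. Then
\[
\big(tx_1+(1-t)x_2\big)x_3=\big((1-t)x_1+tx_2\big)x_4=x_1x_2 .
\]
Let $\Psi$ be the Laplace transform in $\tau$, at $\lambda$, of $\mathbb E\exp(-z\int_0^\tau a_{X_u}du)$. Conditioning on the first three jumps gives
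\[
\Psi=x_0\big(1+\tfrac12(x_1+x_2)+x_1x_2(1+\Psi)\big).
\]
So the whole call surface is independent of $t$, although $a_3$ and $a_4$ are not. Here $\kappa_3=\kappa_4=0$.
\medskip

\noindent 2. {\it Without {\rm(H3)} the generator need not be determined.} Take three distinct constant volatilities and the uniform initial law, so that (H1) and (H2) hold. The stationary chains with unit rates along the cycles $1\to2\to3\to1$ and $1\to3\to2\to1$ are time reversals of each other. Hence they give the same call surface.
\medskip

\noindent 3. {\it Genericity.} The first step of Section 7 shows that (H3) holds on an open dense set of the volatilities satisfying (H1). For fixed $\bp$, (H4) holds on an open dense set of coefficients $(A,D,E)$. Indeed, it is the non-vanishing of a Gram determinant which is continuous, and analytic along segments, so one example suffices. Take $A=I_n$ and $D=0$. Then $\bv(0,\tau)$ is a positive multiple of $e^{\tau E}\bp$, and (H4) says that $\bp$ is a cyclic vector of $E$. This holds for all $E$ outside a proper algebraic subset, and hence for some $E$ with positive off-diagonal entries.
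\medskip

\noindent 4. {\it Under {\rm(H1)}, condition {\rm(H4)} holds if the distances $d_j$ are finite and distinct.} This covers two regimes started from a single state, and irreducible birth and death chains started from an end. Evaluate everything at $y=0$, and let $\wh\bv=A^{-1}((k^2-E)\wh\w+D\wh\w')$. From \eqref{gauge}--\eqref{error},
\[
2k\Lambda\wh\bv\longrightarrow Z^{-1}A^{-1}\bp=\frac2\pi\int_0^\infty(t^2A+I_n-N)^{-1}\bp\,dt .
\]
Expanding the integrand in powers of $N$ shows that every entry of the limit is positive. So $\wh v_j$ has exact order $|k|^{-2d_j-1}$. If $x\cdot\bv(0,\cdot)=0$, then $x\cdot\wh\bv$ is a polynomial in $k^2$, as in the proof of Proposition \ref{P:regular}. It tends to zero, so it vanishes. The orders of the $\wh v_j$ being different, $x=0$.

\end{document}
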